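# A short proof that $(\sqrt I)^n\subseteq I$ for $n$-absorbing ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Walker, and independently Donadze, proved the conjecture of Anderson and Badawi that every $n$-absorbing ideal contains the $n$-th power of its radical. We give a short, self-contained proof by induction on $n$. The inductive step rests on one substitution, $x_0\mapsto x_0+a$, and one subtraction.

## 1. The theorem and its history

Throughout, $R$ is a commutative ring with $1$ and $n\ge1$. We write $(I:c)=\{x\in R: cx\in I\}$, and $N^0=R$ for every ideal $N$.

Given a product that lies in an ideal $I$, say that a factor *can be deleted* if the product of the remaining factors still lies in $I$. The ideal $I$ is *$n$-absorbing* if, whenever a product of $n+1$ elements of $R$ lies in $I$, some factor can be deleted.

**Theorem 1** (Choi–Walker [3], Donadze [4]). *If $I$ is an $n$-absorbing ideal of $R$, then $(\sqrt I)^n\subseteq I$.*

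**Previous work.** Badawi [2] proved the case $n=2$. Anderson and Badawi [1] conjectured the general statement and showed that $a^n\in I$ for each $a\in\sqrt I$. Laradji [5] proved the conjecture for several classes of rings.

The first general proof, by Choi and Walker [3], uses an induction over ordered multidegrees and a lemma on "projectively zero" triangular matrices. Donadze [4] gave an independent proof. The simplest earlier proof I know is Secord's later condensation of the Choi–Walker argument [6, §1.2]. Secord also shows that $n$-absorbing ideals are strongly $n$-absorbing. That implies Theorem 1, but it is a much longer argument that builds on [3, 4].

**What is new.** The contribution of this note is the proof. We require the absorbing property only for factors taken from the radical. This weaker property passes from $I$ to suitable colon ideals $(I:a^m)$, with $n$ lowered to $n-m$, so we can use induction on $n$ itself. The whole proof is in Section 2 and relies on no cited result.

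## 2. The proof

Let $I$ and $N$ be ideals of $R$, not necessarily proper. Call $I$ *$n$-absorbing on $N$* if, whenever a product of $n+1$ elements of $N$ lies in $I$, some factor can be deleted.

**Lemma.** *Let $m,r\ge1$ and $a\in N$. If $I$ is $(m+r)$-absorbing on $N$ and $a^{m+1}N^{r-1}\subseteq I$, then $(I:a^m)$ is $r$-absorbing on $N$.*

*Proof.* Suppose not. Then there are $x_0,\dots,x_r\in N$ such that $a^mx_0\cdots x_r\in I$ and no $x_i$ can be deleted. Replacing $x_0$ by $x_0+a$ changes this product, and each product obtained from it by omitting one $x_i$, by an element of $a^{m+1}N^{r-1}\subseteq I$. Hence both
$$
a^m\,x_0\,x_1\cdots x_r\qquad\text{and}\qquad a^m\,(x_0+a)\,x_1\cdots x_r
$$
lie in $I$, and in neither can one of the last $r+1$ factors be deleted. Each is a product of $m+r+1$ elements of $N$, so a factor $a$ can be deleted from each. Deleting it and subtracting gives $a^mx_1\cdots x_r\in I$. So $x_0$ can be deleted, a contradiction. ∎

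Theorem 1 follows by taking $N=\sqrt I$ in the next statement.

**Theorem 2.** *If $N\subseteq\sqrt I$ and $I$ is $n$-absorbing on $N$, then $N^n\subseteq I$.*

*Proof.* We use strong induction on $n$, for all $I$ at once. Fix $a\in N$. It suffices to prove
$$
a^{n-r}N^r\subseteq I\tag{$*_r$}
$$
for $r=0,1,\dots,n-1$ in turn, since the last case says $aN^{n-1}\subseteq I$ and $a$ is arbitrary.

For $(*_0)$, take the least $t$ with $a^t\in I$. If $t>n$, deleting one of the $n+1$ factors of $a^{t-n}\cdot a\cdots a$ would put a smaller power of $a$ in $I$. So $a^n\in I$. This also settles the case $n=1$.

Now let $1\le r<n$ and assume $(*_{r-1})$. By the Lemma with $m=n-r$, the ideal $(I:a^{n-r})$ is $r$-absorbing on $N$. It contains $I$, so its radical contains $N$. Since $r<n$, the induction hypothesis gives $N^r\subseteq(I:a^{n-r})$, which is $(*_r)$. ∎

## 3. Comparison and credit

Both the proof in [3] and its condensed form in [6] start from $a^n\in I$ and then need four further ingredients:

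1. A reduction to an ideal $J=(a_1,\dots,a_n)\subseteq\sqrt I$, with a preliminary bound of order $n^2$ on its nilpotency index modulo $I$.
2. A descending induction, along a lexicographic or degree-lexicographic order, through the monomials in the $a_i$ of all degrees from that bound down to $n$.
3. The fact that $n$-absorbing implies $k$-absorbing for $k\ge n$, which is needed to handle these long monomials.
4. A recursively defined sequence of indices and partial sums of the $a_i$, with a proof that the indices are monotone. This is Lemma 3 of [3] and the last paragraph of the proof in [6].

The proof above uses none of these. It chooses no generators, orders no monomials, and applies the $n$-absorbing property only to products of exactly $n+1$ factors. The four ingredients are replaced by the Lemma and an induction on $n$, which together turn the factors of $a^n$ into copies of $N$ one at a time. I have not been able to consult the text of [4], so this comparison is with [3] and [6].

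The step $(*_0)$ is due to Anderson and Badawi [1, Theorem 2.1(e)] and is reproved above. Applying the absorbing property to a product in which one factor is a sum is a standard device, going back to [2] and also used in [3]. Colon ideals appear in [2, Theorems 2.5 and 2.6] for $n=2$, and in [3, Corollary 1] for $n=3$ with prime radical. In [3] the statement about colon ideals is deduced from Theorem 1, whereas here a statement about colon ideals is what proves Theorem 1.

Finally, the converse of Theorem 2 is immediate: if $N^n\subseteq I$, then every factor can be deleted from every product of $n+1$ elements of $N$. So $(\sqrt I)^n\subseteq I$ holds if and only if $I$ is $n$-absorbing on $\sqrt I$.
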